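# Exact conditions connecting temperature, energy and multiplicity fluctuations in high energy collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which multiplicity distributions, energy distributions and single particle spectra can be produced together by a Boltzmann source of fluctuating volume and temperature. The temperature may change both between events and inside an event. The answer is a necessary and sufficient condition, valid for fluctuations of any size and shape. It replaces the generalized thermodynamic fluctuation relation, which is of first order and contains a free correlation coefficient. For a Tsallis spectrum, a negative binomial multiplicity distribution and gamma distributed energy, we solve the condition in closed form. The known connection between the Tsallis exponent and the negative binomial parameter, and the equivalence of temperature and volume fluctuations, turn out to describe a boundary point of the allowed region. We also give optimal bounds on the spectrum when energy is conserved exactly in each event.

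## 1 Introduction

Two departures from the simplest statistical picture are seen throughout multiparticle production. Inclusive spectra are well fitted by the Tsallis form

$$
\frac{dN}{dE}\propto \Omega(E)\left(1+\frac{E}{nT_0}\right)^{-n},\qquad n=\frac1{q-1}, \tag{1}
$$

where $\Omega(E)$ is the density of states. Multiplicity distributions are close to the negative binomial (NB) form, with $q_N\equiv\langle N(N-1)\rangle/\langle N\rangle^2=1+1/k$.

In the review by Wilk and Włodarczyk [1], both effects are traced to fluctuations of the temperature $T$ in a nonhomogeneous heat bath [2,3]. At fixed energy $U$ this gives $q=q_N$ [4], and fluctuations of $T$ become equivalent to fluctuations of the volume $V$ [5]. When $U$ also fluctuates, these results are extended to the generalized thermodynamic fluctuation relation [1,6],

$$
q_N-1=\omega_U^2+\omega_T^2-2\rho\,\omega_U\omega_T . \tag{2}
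$$

Here $\omega^2$ denotes a relative variance and $\rho\in[-1,1]$ is a correlation coefficient. Eq. (2) is obtained by expanding the mean multiplicity $\bar N=U/T$ to first order, with one temperature per event.

Several related results are known. Begun, Gaździcki and Gorenstein [7] found $n=k+4$ for a homogeneous three dimensional gas of fixed energy. Biró et al. [8] derived the Tsallis weight exactly from the NB distribution at fixed energy in one dimension, and obtained $q=q_N$ for other distributions to second order in $E$. This equality remains in use [9]. Recent work reconstructs the temperature distribution from the spectrum [10] and represents Tsallis sources as superpositions of local Boltzmann sources [11]. Dash [12] finds that ALICE spectra require a much larger temperature variance than momentum correlations do. This points to fluctuations inside events, a possibility already raised in [5].

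These works obtain relations within a chosen ensemble. We ask instead when *any* ensemble of Boltzmann sources reproduces the given distributions. To our knowledge this question has not been answered before. For $\Omega\propto E^{d-1}$, $n>d+1$ and gamma distributed energy with $q_U=1+\omega_U^2$, we show that the spectrum (1) and the NB distribution can occur together if and only if

$$
0\le q_N-q_U\le \frac{q_N}{n-d}. \tag{3}
$$

Section 2 gives the condition for arbitrary distributions and its connection with Eq. (2). In Section 3 we derive Eq. (3) and discuss the equivalence of $T$ and $V$ fluctuations. Section 4 deals with exact energy conservation, and Section 5 summarizes the results.

## 2 Relation between fluctuations of temperature, energy and multiplicity

### 2.1 The nonhomogeneous source

An event is specified by a measure $V(dT)$, the volume whose temperature lies in $dT$. Given the event, particles are emitted independently (as a Poisson process) with mean spectrum $\Omega(E)\int e^{-E/T}V(dT)$. The measure $V(dT)$ changes from event to event in an arbitrary way, and $\langle\cdots\rangle$ denotes the average over events. Particle mass and momentum acceptance are contained in $\Omega$.

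Let $z(T)=\int\Omega(E)e^{-E/T}dE$, assumed finite, and let $\varepsilon(T)$ be the mean energy of a particle at temperature $T$. The mean multiplicity and energy of an event are

$$
\bar N=\int z(T)\,V(dT),\qquad \bar U=\int\varepsilon(T)z(T)\,V(dT), \tag{4}
$$

and we assume that their averages are finite and positive. For $\Omega=const$ and one temperature per event, $\bar N=\bar U/T$. This is the setting of Eq. (2), with $\bar U$ in the role of $U$.

The multiplicity distribution, and the temperature distribution seen by the inclusive spectrum, are

$$
P(N)=\left\langle \frac{\bar N^N e^{-\bar N}}{N!}\right\rangle,\qquad g(dT)=\frac{z(T)\langle V(dT)\rangle}{\langle N\rangle}. \tag{5}
$$

By uniqueness of the Laplace transform, $P(N)$ determines the distribution of $\bar N$ and the spectrum determines $g$. The moments of $\bar U$ are measurable as well: $\langle\bar U^r\rangle$ is the average of $\sum E_{i_1}\cdots E_{i_r}$ over distinct particles.

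We use the scaled variables $x=\bar N/\langle\bar N\rangle$, $y=\bar U/\langle\bar U\rangle$ and $\tau=\varepsilon(T)/\langle\varepsilon\rangle_g$, each of unit mean. With $\mu(dT)=z(T)V(dT)/\langle N\rangle$ one has

$$
x=\int\mu(dT),\qquad y=\int\tau\,\mu(dT),\qquad\langle\mu\rangle=g. \tag{6}
$$

A distribution of $x$, a distribution of $y$ and a distribution $g$ will be called *compatible* if some ensemble of events satisfies Eq. (6).

The condition derived below uses only $z>0$ and $\varepsilon\ge0$, so $\bar U$ can be replaced by any nonnegative additive quantity. For example, if $\varepsilon$ is the ratio of the functions $z$ of two momentum windows, the condition connects the multiplicity distributions measured in these two parts of phase space.

### 2.2 Necessary and sufficient condition

Let $X(s)$ and $Y(s)$, $0<s<1$, be the quantile functions of $x$ and $y$, and write $u_+=\max(u,0)$.

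**Result 1.** *The three distributions are compatible if and only if*

$$
\int_0^1\big[Y(s)-tX(s)\big]_+ds\;\le\;\big\langle(\tau-t)_+\big\rangle_g\qquad\text{for all }t>0. \tag{7}
$$

*When Eq. (7) holds, they can be realized with at most two temperatures in each event.*

The derivation combines two classical tools. The first is the Hoeffding–Fréchet bound for variables with given marginals [13]. The second is Strassen's theorem [14,15]: if integrable variables $R$ and $\tau$ have equal means and $\langle(R-t)_+\rangle\le\langle(\tau-t)_+\rangle$ for all real $t$, then there is a probability kernel $K(r,\cdot)$, of mean $r$, which carries the distribution of $R$ into that of $\tau$.

*Necessity.* In each event $y-tx=\int(\tau-t)\,\mu(dT)$. Therefore

$$
\langle(y-tx)_+\rangle\le\langle(\tau-t)_+\rangle_g . \tag{8}
$$

On the other hand,

$$
\langle(y-tx)_+\rangle=\int_0^\infty\! dv\,\Pr(tx\le v<y)\ge\int_0^\infty\! dv\,\big[\Pr(y>v)-\Pr(tx>v)\big]_+ . \tag{9}
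$$

Take $x=X(s)$ and $y=Y(s)$ with $s$ uniform. The sets $\{y>v\}$ and $\{tx>v\}$ are then nested, so Eq. (9) becomes an equality. Its right side is thus the left side of Eq. (7), and necessity follows from Eq. (8).

*Sufficiency.* Letting $t\to\infty$ in Eq. (7) shows that $Y=0$ almost everywhere on the set where $X=0$. These values of $s$ will be empty events. Elsewhere put $R=Y/X$ and regard it as a random variable with respect to the probability measure $X(s)\,ds$.

The mean of $R$ is 1, and Eq. (7) says that $\langle(R-t)_+\rangle\le\langle(\tau-t)_+\rangle_g$ for $t>0$. For $t\le0$ both sides equal $1-t$. Strassen's theorem therefore provides a kernel $K$.

Now draw $s$ uniformly and let the event have the distribution $X(s)K(R(s),\cdot)$ of values of $\tau$. Its total weight is $X(s)$ and its first moment is $X(s)R(s)=Y(s)$. Its average over $s$ is the distribution of $\tau$. Finally, assign to each value of $\tau$ a temperature drawn from $g$ conditioned on that value, and put $V=\langle N\rangle\mu/z$. This gives Eq. (6).

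To reduce the number of temperatures, fix $r$ and write $K=K(r,\cdot)$ and $c=\int(\tau-r)_+\,dK=\int(r-\tau)_+\,dK$. With probability $K(\{r\})$, use the single value $r$. Otherwise draw $\tau_1<r<\tau_2$ from the measure $(\tau_2-\tau_1)K(d\tau_1)K(d\tau_2)/c$, whose total mass is $1-K(\{r\})$. Give $\tau_1$ and $\tau_2$ the respective weights

$$
\frac{\tau_2-r}{\tau_2-\tau_1},\qquad\frac{r-\tau_1}{\tau_2-\tau_1}.
$$

Each such distribution has mean $r$, and their average is $K$. This completes the derivation.

Result 1 shows that given multiplicity and energy distributions enforce a minimal amount of temperature fluctuation. The minimum corresponds to ranking events in the same order by $\bar N$ and by $\bar U$. For instance, integrating Eqs. (8) and (9) over $t$ gives

$$
Var_g(\tau)\;\ge\;\left\langle\frac{y^2}{x}\right\rangle-1\;\ge\;\int_0^1\frac{Y^2}{X}\,ds-1 . \tag{10}
$$

The middle expression is the event-by-event part of the variance, with events weighted by $\bar N$. The ensemble just constructed attains its lower bound.

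If every event has a single temperature, Eq. (8) is an equality. Using $\Pr(tx\le v<y)\le\min\{\Pr(tx\le v),\Pr(y>v)\}$ in Eq. (9), one then obtains an upper bound as well:

$$
\langle(\tau-t)_+\rangle_g\le\int_0^1\big[Y(s)-tX(1-s)\big]_+ds . \tag{11}
$$

A violation of Eq. (11) proves, within this class of sources, that the temperature varies inside events.

### 2.3 Comparison with the generalized fluctuation relation

Eq. (2) cannot hold in general, whatever the value of $\rho\in[-1,1]$. Take $\bar N=\bar U/T$. In suitable units, let $\bar U=1/T=L$ with probability $c/L^4$, and let $\bar U=1/T=1$ otherwise. As $L\to\infty$, the relative variances of $\bar U$, $T$ and $1/T$ all vanish, while $q_N-1\to c$, which is arbitrary.

An exact counterpart does exist if variances are replaced by Bhattacharyya angles [16]:

$$
\cos\theta_N=\langle\sqrt x\rangle,\quad\cos\theta_U=\langle\sqrt y\rangle,\quad\cos\theta_T=\langle\sqrt\tau\rangle_g,\quad\cos\theta_0=\langle\sqrt{xy}\rangle .
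$$

The functions $1$, $\sqrt x$ and $\sqrt y$ are unit vectors in the scalar product defined by the event average. Splitting the first two into parts parallel and orthogonal to the third gives

$$
\cos\theta_N=\cos\theta_U\cos\theta_0+\rho\sin\theta_U\sin\theta_0,\qquad|\rho|\le1 . \tag{12}
$$

The Cauchy–Schwarz inequality gives $\int\sqrt\tau\,\mu(dT)\le\sqrt{xy}$ in each event, so that

$$
|\theta_N-\theta_U|\le\theta_0\le\theta_T . \tag{13}
$$

Moreover, $\theta_0=\theta_T$ exactly when $\tau$ is constant inside almost every event.

For uniformly small fluctuations, each angle approaches half of the corresponding relative standard deviation. With $\varepsilon\propto T$ and one temperature per event, Eq. (12) then reduces to Eq. (2). The relation of [1,6] is thus the planar limit of a spherical law of cosines, whereas Eq. (7) contains the complete restriction.

## 3 Tsallis spectra and negative binomial multiplicities

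### 3.1 The allowed range of nonextensivity parameters

From now on $\Omega\propto E^{d-1}$ with $d\ge1$, so that $z\propto T^d$ and $\varepsilon=dT$. For massless particles, $d=1$ is the case mostly used in [1], $d=2$ is the transverse plane and $d=3$ is an isotropic gas. Define

$$
Z_\alpha=\int T^\alpha\,V(dT). \tag{14}
$$

Up to constants, $Z_0$, $Z_d$ and $Z_{d+1}$ are the volume, $\bar N$ and $\bar U$.

Let $\xi_b$ be a gamma variable with density $u^{b-1}e^{-u}/\Gamma(b)$. The spectrum has the form (1) exactly when $\langle V(dT)\rangle$ is proportional to the distribution of $nT_0/\xi_n$. Weighting this measure by $T^\alpha$ replaces $\xi_n$ by $\xi_{n-\alpha}$. Similarly, $P(N)$ is NB exactly when $x$ is distributed as $\xi_k/k$.

**Result 2.** *Let $\gamma\ge1$ and $a\equiv n-\alpha>\gamma$. Let $Z_\alpha$ and $Z_{\alpha+\gamma}$, scaled to unit mean, be distributed as $\xi_k/k$ and $\xi_m/m$, where an infinite $k$ or $m$ means a constant. These distributions are compatible with the Tsallis spectrum (1) if and only if*

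$$
0\le\frac1k-\frac1m\le\frac{\gamma}{a}\left(1+\frac1k\right). \tag{15}
$$

The choice $\alpha=d$, $\gamma=1$ gives Eq. (3). The choice $\alpha=0$, $\gamma=d$ applies to a gamma distributed volume with $q_V=1+\omega_V^2$, and gives

$$
0\le q_V-q_N\le d\,(q-1)\,q_V . \tag{16}
$$

In particular, at fixed volume no pattern of temperature fluctuations produces both the spectrum (1) and an NB distribution with finite $k$.

To derive Eq. (15) we use Result 1 with $z=T^\alpha$ and $\varepsilon=T^\gamma$. If $G_b$ is the quantile function of $\xi_b$, then

$$
X=\frac{G_k}{k},\qquad Y=\frac{G_m}{m},\qquad\tau=C\,\xi_a^{-\gamma},\qquad C=\frac{\Gamma(a)}{\Gamma(a-\gamma)} .
$$

Below, $c$ denotes positive constants that may change from one formula to the next.

*Necessity.* For $s\to0$, $X(s)$ and $Y(s)$ are asymptotically proportional to $s^{1/k}$ and $s^{1/m}$. Put $\delta=1/k-1/m$, so that $Y/X$ behaves as $s^{-\delta}$.

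Suppose that $\delta<0$. Adding $t-1$ to both sides of Eq. (7) gives

$$
\int_0^1(tX-Y)_+\,ds\le\langle(t-\tau)_+\rangle_g .
$$

For small $t$ one has $Y\le tX/2$ on $s<c\,t^{1/|\delta|}$. The left side is therefore at least $c\,t^{1+(1+1/k)/|\delta|}$. The right side is at most $t\Pr[\xi_a>(C/t)^{1/\gamma}]$, which vanishes faster than any power of $t$. This contradiction shows that $\delta\ge0$.

Suppose next that $\delta>0$. For large $t$ one has $Y\ge2tX$ on $s<c\,t^{-1/\delta}$, so the left side of Eq. (7) is at least $c\,t^{1-(1+1/k)/\delta}$. The right side is of order $t^{1-a/\gamma}$. Hence $(1+1/k)/\delta\ge a/\gamma$, which is the upper inequality in Eq. (15).

*Sufficiency.* We must show that these two asymptotic requirements already imply Eq. (7) for every $t$. The case $k=m=\infty$ is immediate, because $(1-t)_+\le\langle(\tau-t)_+\rangle_g$. Let therefore $k$ be finite.

Introduce $I_b(s)=G_b(s)^b\,e^{-G_b(s)}/\Gamma(b)$. Direct differentiation gives

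$$
\frac{d\ln G_b}{ds}=\frac1{I_b(s)},\qquad I_b(s)=\int_0^s\big[b-G_b(s')\big]\,ds' . \tag{17}
$$

We need the inequalities

$$
I_b(s)\le I_{b'}(s)\le\frac{b'}{b}\,I_b(s)\qquad\text{for } b\le b' . \tag{18}
$$

They express the known star and Lorenz orderings of gamma distributions [15,17], and have the following short derivation.

By Eq. (17), $\langle(b-\xi_b)\chi\rangle\le I_b(s)$ for the indicator $\chi$ of any set of probability $s$. Equality holds for the set $\{\xi_b\le G_b(s)\}$. Realize $\xi_{b'}$ as $\xi_b$ plus an independent gamma variable of shape $b'-b$. Taking $\chi$ to be the indicator of $\{\xi_b\le G_b(s)\}$ gives

$$
I_{b'}\ge\langle(b'-\xi_{b'})\chi\rangle=\langle(b-\xi_b)\chi\rangle=I_b .
$$

Next take $\chi$ to be the indicator of $\{\xi_{b'}\le G_{b'}(s)\}$. The conditional mean of $\xi_b$ given $\xi_{b'}$ is $(b/b')\xi_{b'}$, so

$$
I_b\ge\langle(b-\xi_b)\chi\rangle=\frac{b}{b'}\,I_{b'} .
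$$

This proves Eq. (18).

Now change the variable to $p=\int_0^sX(s')\,ds'$. Weighting a gamma density by its argument raises its shape by one. Consequently $G_{k+1}(p)=G_k(s)$ and $I_{k+1}(p)=X(s)I_k(s)$. With $R=Y/X$ and $\tau(p)=C\,G_a(p)^{-\gamma}$, the condition (7) reads

$$
\int_0^1[R(p)-t]_+\,dp\le\int_0^1[\tau(p)-t]_+\,dp . \tag{19}
$$

Eq. (17) gives

$$
-\frac{d\ln R}{dp}=\frac{1-I_k(s)/I_m(s)}{I_{k+1}(p)},\qquad-\frac{d\ln\tau}{dp}=\frac{\gamma}{I_a(p)},
$$

where $I_k/I_m$ is to be read as $0$ for $m=\infty$. Since $k\le m$, Eq. (18) yields $k/m\le I_k/I_m\le1$. It also yields $I_a\le\max\{1,a/(k+1)\}\,I_{k+1}$. Therefore

$$
0\le-\frac{d\ln R}{dp}\le\left(1-\frac km\right)\max\left\{1,\frac a{k+1}\right\}\frac1{I_a(p)}\le\frac\gamma{I_a(p)} . \tag{20}
$$

The last step uses $1-k/m\le1\le\gamma$ when $a\le k+1$, and the upper inequality of Eq. (15) otherwise.

It follows that both $R$ and $\tau/R$ are nonincreasing in $p$, and we finish with the usual single crossing argument [15]. The difference $\tau-R$ can change sign only from positive to negative, and its integral over $(0,1)$ vanishes. Hence $\int_0^{p}(\tau-R)\,dp'\ge0$ for every $p$. The set where $R>t$ is an interval starting at $0$ and ending at some $p_t$, so

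$$
\int_0^1(R-t)_+\,dp=\int_0^{p_t}(R-t)\,dp\le\int_0^{p_t}(\tau-t)\,dp\le\int_0^1(\tau-t)_+\,dp .
$$

This is Eq. (19), and Result 2 is established.

### 3.2 When are temperature and volume fluctuations equivalent?

We return to $\alpha=d$ and $\gamma=1$, so that $a=n-d$, and take $k$ finite. Suppose that every event has a single temperature and that all moments of $\bar U$ are finite. The shape of the energy distribution is otherwise arbitrary. Then necessarily

$$
n\ge k+d+1 . \tag{21}
$$

To see this, take $L=t^\eta$ with $0<\eta<1$. Eq. (8) is now an equality, so

$$
\langle(\tau-t)_+\rangle_g=\langle(y-tx)_+\rangle\le\langle y\,\mathbf 1_{y>L}\rangle+L\Pr(x<L/t).
$$

For large $t$, the first term on the right falls faster than any power and the second is $O(t^{\eta(k+1)-k})$. The left side is asymptotically proportional to $t^{1-a}$. Letting $\eta\to0$ gives $a\ge k+1$, which is Eq. (21).

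At fixed $\bar U$, on the other hand, Eq. (3) with $q_U=1$ reads $n\le k+d+1$. There are thus three possibilities at fixed energy.

- For $n>k+d+1$ no ensemble exists.
- For $n=k+d+1$ almost every event has a single temperature. Indeed, $\tau$ then has the same distribution as $1/x$ weighted by $x$. This gives $\langle\sqrt\tau\rangle_g=\langle\sqrt x\rangle$, that is, $\theta_T=\theta_0$ in Eq. (13).
- For $d+1<n<k+d+1$ ensembles exist, but by Eq. (21) all of them have temperature differences inside events.

Only the middle case gives $V\propto T^{-(d+1)}$, which is the equivalence discussed in [1,5]. For $d=3$ it reproduces the exponent found in [7]. The value $n=k$, that is $q=q_N$, results when Boltzmann factors are averaged with equal weight for all events. The inclusive spectrum weights each event by its volume, and this accounts for the shift by $d+1$.

In the third case the variance inside events is the same for all compatible ensembles. For $n>d+2$ it equals

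$$
Var_g(\tau)-\left(\left\langle\frac1x\right\rangle-1\right)=\frac1{n-d-2}-\frac1{k-1}. \tag{22}
$$

### 3.3 An example

For weak fluctuations, Eq. (3) becomes $0\le q_N-q_U\lesssim q-1$. Its upper end is the choice $\rho=0$ adopted in [1,6].

For $\bar pp$ collisions at 546 GeV, the values quoted in [1] are $q_N=1.27$ and, from transverse momenta, $q=1.09$. We take $d=2$, so that $\bar U$ is the transverse energy.

Eq. (2), with $\omega_T^2=q-1$ and free $\rho$, allows $1.05\le q_U\le1.67$. Eq. (3) allows only

$$
1.13\le q_U\le1.27 .
$$

Constant transverse energy is excluded, since $n=11.1$ exceeds $k+3=6.7$.

These numbers are an illustration and not a data analysis, because the two inputs need not refer to the same acceptance. Note also that the necessity of Eq. (15), and Eq. (21), rest on rare events with small $\bar N$. They apply to the Tsallis, NB and gamma forms taken as exact. Where these forms are only fits over a limited range, one should use Eq. (7) or Eq. (13) with the actual distributions.

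## 4 Influence of conservation laws

Independent emission fixes the energy of an event only on average, and cannot give $q_N<1$. Both restrictions can be removed for homogeneous events.

Let the actual multiplicity $N\ge1$ and the actual energy $U$ have any joint distribution. Given $N$ and $U$, let the particle energies be distributed as $\prod_iE_i^{d-1}\,\delta(U-\sum_iE_i)$. This includes a common temperature fluctuating in any manner, because the Boltzmann factor depends only on $U$ and cancels on conditioning.

A single energy is then distributed as $UB_N$, where $B_N=\xi_d/(\xi_d+\xi_{(N-1)d})$, the two gamma variables are independent, and $\xi_0=0$. For $t>0$ define

$$
S(t)=\Big\langle\sum_i(E_i-t)_+\Big\rangle,\qquad H_N(U;t)=N\big\langle(UB_N-t)_+\big\rangle_{B_N}.
$$

The function $S$ is equivalent to the inclusive spectrum, which is its second derivative. Let $N(s)$ and $U(s)$ denote the quantile functions of $N$ and $U$.

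**Result 3.** *For every $t>0$,*

$$
\int_0^1H_{N(s)}\big(U(s);t\big)\,ds\;\le\;S(t)\;\le\;\int_0^1H_{N(1-s)}\big(U(s);t\big)\,ds . \tag{23}
$$

*Each bound is attained, for all $t$ at once, by an ensemble with the prescribed distributions of $N$ and $U$.*

Since $\langle B_N\rangle=1/N$, weighting by $NB_N$ turns $B_N$ into $B_N^*=\xi_{d+1}/(\xi_{d+1}+\xi_{(N-1)d})$. Therefore

$$
H_N(U;t)=\int_0^Uw_N(u)\,du,\qquad w_N(u)=\Pr(uB_N^*>t).
$$

Increasing $N$ adds an independent positive term to the denominator of $B_N^*$, so $w_N(u)$ decreases to zero. Writing $w_N=\sum_{j\ge N}(w_j-w_{j+1})$ and averaging over events gives

$$
S(t)=\sum_{j\ge1}\int_0^\infty du\,\big[w_j(u)-w_{j+1}(u)\big]\Pr(N\le j,\;U>u). \tag{24}
$$

All coefficients in Eq. (24) are nonnegative. The joint probability lies between $[\Pr(N\le j)-\Pr(U\le u)]_+$ and $\min\{\Pr(N\le j),\Pr(U>u)\}$. The pair $(N(s),U(s))$ attains the first value for all $j$ and $u$, and the pair $(N(1-s),U(s))$ attains the second. This proves Result 3.

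Integrating over $t$, and using $N\langle B_N^2\rangle=(d+1)/(Nd+1)$, we obtain

$$
\int_0^1\frac{U(s)^2\,ds}{d\,N(s)+1}\;\le\;\frac{\big\langle\sum_iE_i^2\big\rangle}{d+1}\;\le\;\int_0^1\frac{U(s)^2\,ds}{d\,N(1-s)+1}. \tag{25}
$$

Every value in this interval is reached by mixing the two extreme ensembles. For fixed $U$ the bounds in Eq. (23) coincide and give the microcanonical spectrum averaged over $P(N)$, as used in [7,18]. Result 3 extends that average to fluctuating energy with unknown correlation between $U$ and $N$, and it also holds for sub-Poissonian multiplicities.

## 5 Summary

We have replaced the first order relation between fluctuations of $T$, $U$ and $N$ by exact conditions on their distributions. The main conclusions are the following.

- A spectrum, a multiplicity distribution and an energy distribution can come from one ensemble of Boltzmann sources if and only if Eq. (7) holds. Two temperatures per event always suffice.
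- The generalized fluctuation relation is the small fluctuation limit of Eq. (12). Outside this limit it can fail by an arbitrary amount.
- For Tsallis, NB and gamma distributions, the allowed region is exactly that of Eq. (3) for the energy and Eq. (16) for the volume.
- At fixed energy, temperature and volume fluctuations are equivalent precisely when $n=k+d+1$. A smaller exponent requires temperature differences inside events, and a larger one requires energy fluctuations.
- With exact energy conservation, the spectrum of homogeneous events obeys the optimal bounds (23).

Quantum statistics, collective flow and resonance decays have not been included. For sources with one temperature per event and fluctuating energy, we have obtained necessary conditions only. Sufficient conditions in that case, and the problem of prescribing the volume, multiplicity and energy distributions all at once, remain open.
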